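\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\grad}{{\rm grad}\,}
\newcommand{\vol}{{\rm vol}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}

\title{The spectrum of the Laplacian, the Calabi--Yau problem and curvature growth of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct properly immersed minimal surfaces in $\mathbb{R}^3$ with positive bottom of the spectrum, and even with discrete spectrum. We show that the slowest curvature growth allowing this is $|K|\sim r^2$, where $r$ is the extrinsic distance. Addressing a question of Yau, we also show that the slowest curvature growth of a complete bounded minimal surface in $\mathbb{R}^3$ is $|K|\sim\rho^4$, where $\rho$ is the intrinsic distance. Both rates are determined up to logarithmic factors.
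\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold with Laplacian $\triangle$. We write $\sigma(M)$ for the spectrum of $-\triangle$ on $L^2(M)$, and $\sigma_{ess}(M)$ for what remains after the isolated eigenvalues of finite multiplicity are removed. The spectrum is discrete if $\sigma_{ess}(M)=\emptyset$. If $M$ is simply connected with curvature at most $-1$, then $\inf\sigma(M)>0$ by McKean \cite{mckean}, and if the curvature also tends to $-\infty$, then the spectrum is discrete by Donnelly--Li \cite{dl}. In the other direction, Brooks \cite{brooks} bounded $\inf\sigma_{ess}(M)$ from above by the volume growth.

By Efimov's theorem \cite{efimov}, McKean's hypothesis never holds for a complete surface in $\mathbb{R}^3$. Its conclusion does hold for the complete bounded minimal surfaces discovered by Nadirashvili \cite{nadirashvili}. Yau \cite{yau} asked for upper bounds for the bottom of the spectrum of complete minimal surfaces. For surfaces of Nadirashvili's type, he asked whether the spectrum is discrete and, noting that the curvature must blow up, what the precise asymptotic behaviour is. Discreteness was settled for large classes of examples in \cite{bjmo,bjma}.

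For a proper minimal immersion $\xi\colon M\to\mathbb{R}^n$ of an $m$-manifold, put $r=|\xi|$ and $\Omega_R=\{r<R\}$. Improving an estimate of Ilias--Nelli--Soret \cite{ins}, Bessa, Gimeno and Polymerakis \cite{bgp} proved that
\[
\inf\sigma_{ess}(M)\le m\liminf_{r\to\infty}r^{-2}\log\vol(\Omega_r),
\]
and asked whether $\inf\sigma(M)>0$ is possible at all. Proper minimal surfaces with very fast area growth were later given by Colding--Mart\'{\i}n--Minicozzi \cite{cmm}, but fast growth alone does not produce a spectral gap.

In this article we answer the question of \cite{bgp} in $\mathbb{R}^3$ and find how much curvature a spectral gap requires. Let $K$ be the Gaussian curvature and $\kappa(r)=\inf_{\Omega_r}K$.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that every properly immersed minimal surface in $\mathbb{R}^3$ satisfies
\[
\inf\sigma_{ess}(M)\le C\liminf_{r\to\infty}\frac{\sqrt{|\kappa(r)|}\,\log r}{r}.
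\]
\end{theorem}

\begin{theorem}\label{thm2}
For every $\alpha\ge2$ there is a properly immersed minimal surface of genus zero in $\mathbb{R}^3$ with
\[
\inf\sigma(M)>0\qquad\text{and}\qquad |K|\le C(1+r)^2\log^{\alpha}(2+r).
\]
If $\alpha>2$, its spectrum is discrete.
\end{theorem}

The same arguments apply to Yau's question on the asymptotic behaviour of bounded surfaces. Let $\rho$ be the intrinsic distance to a fixed point. The Omori--Yau maximum principle shows that a complete minimal surface with $|K|\le C(1+\rho)^2\log^2(2+\rho)$ is unbounded, see \cite{prs}. Xavier \cite{xavier} proved a half-space theorem under bounded curvature. As far as we know, the exponent $2$ has not been improved, and no polynomial curvature bound was available for any bounded example. The correct exponent is $4$.

\begin{theorem}\label{thm3}
Let $M$ be a complete immersed minimal surface in $\mathbb{R}^3$ with $|K|\le\Lambda(\rho)$, where $\Lambda\ge2$ is non-decreasing. If
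\[
\int_0^\infty\frac{dt}{\Lambda(t)^{1/4}\sqrt{\log\Lambda(t)}}=\infty,
\]
then $M$ is unbounded.
\end{theorem}

\begin{theorem}\label{thm4}
There is a complete bounded immersed minimal surface of genus zero in $\mathbb{R}^3$ with
\[
|K|\le C(1+\rho)^4\log^9(2+\rho).
\]
\end{theorem}

For polynomial growth these results read as follows.

\begin{corollary}\label{cor1}
If $\alpha<2$, every properly immersed minimal surface in $\mathbb{R}^3$ with $|K|\le C(1+r)^\alpha$ has $\inf\sigma_{ess}(M)=0$. If $\alpha>2$, the essential spectrum of such a surface can be empty.
\end{corollary}

\begin{corollary}\label{cor2}
A complete bounded minimal surface in $\mathbb{R}^3$ with $|K|\le C(1+\rho)^\alpha$ for some $C$ exists if and only if $\alpha>4$. It can be taken to be a disc.
\end{corollary}

In particular, embeddedness is essential in \cite[Cor.~1.3]{bgp}, where $\inf\sigma_{ess}(M)=0$ is deduced from sub-Gaussian growth of $|\kappa|$. We do not determine the optimal powers of the logarithms. Our examples are only immersed, and the bounded one is not claimed to be proper in a ball.

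\section{Proof of Theorems \ref{thm1} and \ref{thm3}}

Let $\xi\colon M\to\mathbb{R}^3$ be a complete minimal immersion, with metric $g$ and local unit normal $N$. Fix $R>0$ and set
\[
w=|\langle\xi,N\rangle|/R,\qquad Z=\{w\le 1/2\},\qquad \tilde g=\max(w,1/2)^2g.
\]
We have $\triangle r^2=4$ and
\begin{equation}\label{basic}
|\grad (r^2/2R)|^2=r^2/R^2-w^2,\qquad |\grad w|\le\sqrt{|K|}\,r/R .
\end{equation}
On $M\setminus Z$ the Jacobi equation $\triangle w=2Kw$ holds. As in Fischer-Colbrie \cite{fc}, it follows that $\tilde g$ has curvature $w^{-2}(-K+|\grad\log w|^2)\ge0$ there. Let $d$ be the $\tilde g$-distance to $Z$, with $d=\infty$ if $Z=\emptyset$. In this section $C$ denotes absolute constants, and differential inequalities hold in the sense of distributions.

\begin{lemma}\label{barrier}
Let $\tau,D>0$ satisfy $S:=\log(2D/\tau)\ge24$.

{\rm (i)} There is a locally Lipschitz $G\colon M\to[0,1]$ such that, on $\Omega_{2R}$, we have $\tau|\grad G|\le1/6$ and
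\[
\triangle G\ge\begin{cases}-C\tau^{-2}&\text{where } d\le\tau,\\ (4SDd)^{-1}&\text{where }\tau<d<D,\\ 0&\text{where } d\ge D.\end{cases}
\]

{\rm (ii)} Suppose that $d(x)\le2\tau$ and $r(x)\ge0.9R$, and that $r\le 2R$ and $|K|\le(100\tau)^{-2}$ within distance $4\tau$ of $x$. Then $|\grad(r^2/2R)|\ge2/3$ at $x$.
\end{lemma}
Proof: Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. Put $G=\gamma(d)$, where
\[
\gamma(t)=\frac1S\int_t^\infty\chi(s/\tau)\,(1-s/D)_+\,\frac{ds}{s}.
\]
Then $0\le\gamma\le1$, $-2/(S\tau)\le\gamma'\le0$, and $G$ is constant near $Z$. A shortest path to $Z$ stays in $M\setminus Z$ until its endpoint, so the Laplacian comparison theorem gives $\tilde\triangle d\le1/d$ on $M\setminus Z$. Hence $\tilde\triangle G\ge t^{-1}(t\gamma')'$ at $t=d$. Since $\triangle=w^2\tilde\triangle$ and $1/2\le w\le2$ on $\Omega_{2R}\setminus Z$, this gives (i).

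In (ii) the $g$-distance from $x$ to $Z$ is at most $4\tau$. By \eqref{basic} we get $w(x)\le0.58$, and $0.9^2-0.58^2>4/9$. This proves Lemma \ref{barrier}.

\vspace{2mm}

We begin with Theorem \ref{thm1}. Suppose that
\[
10^6\liminf_{r\to\infty}\frac{\sqrt{|\kappa(r)|}\,\log r}{r}<\lambda<\inf\sigma_{ess}(M).
\]
Set $D=5/\sqrt\lambda$ and $\tau^{-1}=100(\sqrt{|\kappa(2R)|}+\sqrt R)$. Along a sequence $R\to\infty$ we have $\log R\le3\cdot10^{-4}\lambda\tau R$. For large $R$ in this sequence, $24\le S\le2\log R$, and therefore
\begin{equation}\label{choice}
\frac{\tau}{4SD^2}\ge\frac3R .
\end{equation}

We claim that $d<D$ on $W=\{0.9R<r<1.1R\}$ when $R$ is large. Otherwise some $\tilde g$-ball of radius $D$ centred in $W$ has non-negative curvature, and it lies in $\{R/2<r<2R\}$. By Cheng's theorem \cite{cheng}, its first Dirichlet eigenvalue is at most $6/D^2$ for $\tilde g$, hence at most $24/D^2<\lambda$ for $g$. This contradicts the decomposition principle \cite{dl}, which says that $\inf\sigma_{ess}(M)$ is the supremum over compact sets of the bottom of the Dirichlet spectrum of their complements.

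Let $h=(R^2-r^2)/2R$ and $V(s)=\vol\{h>s\}$. Since $\triangle h=-2/R$ and $\xi$ is proper, Green's formula gives
\begin{equation}\label{flux}
\int_{\{s<h<s+\tau\}}|\grad h|^2=\frac2R\int_M\min\{(h-s)_+,\tau\}\le\frac{2\tau}{R}V(s).
\end{equation}

Consider $\phi=h+\tau G$ on $W$. Where $d>\tau$ we have $\triangle\phi\ge1/R$, by \eqref{choice}. Where $d\le\tau$ we have $\triangle\phi\ge-C/\tau$ and $|\grad\phi|\ge1/2$, by Lemma \ref{barrier}. Thus $\triangle\phi+k|\grad\phi|^2\ge1/R$ on $W$ for a suitable $k=C/\tau$. By Kato's inequality, $\Psi=(e^{k\phi}-1)_+$ satisfies
\[
\triangle\Psi\ge\frac kR\,1_{\{h>0\}}\quad\text{on }W.
\]
Moreover $\Psi=0$ where $h\le-\tau$, and $\Psi\le C$ where $h\le2\tau$. Let $\eta$ be a standard cut-off function of $h$, equal to $1$ for $h\le\tau$ and to $0$ for $h\ge2\tau$. By \eqref{flux},
\[
\frac kR\big(V(0)-V(\tau)\big)\le\int_W\Psi\,\triangle\eta\le C\int_{\{\tau<h<2\tau\}}\Big(\frac{|\grad h|^2}{\tau^2}+\frac1{R\tau}\Big)\le\frac{C}{R\tau}V(\tau).
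\]
Hence $V(0)\le CV(\tau)$.

We finish as in \cite{bgp}, with a truncation of the test function used there. For $u_R=\min\{h_+,\tau\}$, inequality \eqref{flux} gives
\[
\mathcal R(u_R):=\frac{\int_M|\grad u_R|^2}{\int_Mu_R^2}\le\frac{2V(0)}{R\tau V(\tau)}\le\frac{C\lambda}{\log R}\longrightarrow0 .
\]
The unit vectors $u_R/\|u_R\|_{L^2}$ are pointwise at most $V(\tau)^{-1/2}$. They converge weakly to zero, because $M$ has infinite area. Thus $\inf\sigma_{ess}(M)\le\liminf\mathcal R(u_R)=0$ by \cite[Prop.~2.3]{bgp}. This contradiction establishes Theorem \ref{thm1}.

\vspace{2mm}

We turn to Theorem \ref{thm3}. Suppose that $M$ is bounded, and scale so that $\sup r=R=1$. Let $m_j$ be the maximum of $r^2/2$ on $\{\rho\le2^j\}$, and take $j\ge2$ so large that $m_j\ge0.45$. Set
\[
\tau=\frac1{100\sqrt{\Lambda(2^{j+1})}},\qquad D=D_j=\sqrt{\frac{\tau}{\log(1/\tau)}},\qquad\delta=\frac D{100}.
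\]
After multiplying $\Lambda$ by a constant, $\tau$ is as small as we wish. In particular $24\le S\le\log(1/\tau)$ and $\tau\le\delta$. The hypothesis says that $\sum_j2^jD_j=\infty$.

Let $x_0$ realize $m_j$, and put $\Phi=r^2/2+\tau G$. Let $x_1$ maximize $\Phi-\delta\,{\rm dist}(\cdot,x_0)$ on the closed ball of radius $2^j$ about $x_0$. Then $r(x_1)\ge0.9$. We claim that ${\rm dist}(x_1,x_0)\ge2^{j-1}$. If not, then
\begin{equation}\label{ekeland}
\Phi\le\Phi(x_1)+\delta\,{\rm dist}(\cdot,x_1)
\end{equation}
on the unit ball about $x_1$. If $d(x_1)\le2\tau$, Lemma \ref{barrier} shows that $\Phi$ increases at rate at least $1/2$ in the direction of $\grad r$, contradicting \eqref{ekeland}.

So $d(x_1)>2\tau$. Let $\tilde\rho$ be the $\tilde g$-distance to $x_1$, let $t=\frac12\min\{d(x_1),D\}$, and let $B=\{\tilde\rho<t\}$. On $B$ we have $d>\tau$ and
\[
\triangle\Phi=2+\tau\triangle G\ge\frac D{12t}.
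\]
Indeed, if $d(x_1)\ge D/2$, then $t\ge D/4$ and the term $2$ suffices. Otherwise $d\le3t<D$ on $B$, and we use Lemma \ref{barrier} together with $\tau/S\ge D^2$.

Since $\triangle\tilde\rho^2\le4$ on $B$, the function $\Phi-D\tilde\rho^2/(48t)$ is subharmonic there. Hence $\Phi\ge\Phi(x_1)+Dt/48$ at some point of $\partial B$. That point is within $g$-distance $2t$ of $x_1$, which contradicts \eqref{ekeland} and proves the claim.

The claim gives $m_{j+1}+\tau\ge m_j+2^{j-1}\delta$, so $m_{j+1}-m_j\ge2^jD_j/400$. Thus $m_j\to\infty$, which is absurd. This establishes Theorem \ref{thm3}.

\section{Proof of Theorems \ref{thm2} and \ref{thm4}}

The surfaces are trees of nearly concentric spheres. Each sphere is made minimal by many small catenoidal necks pointing outwards, and each neck leads to a new sphere. The main difficulty is to keep the necks almost radial through infinitely many generations. For this we place two outgoing necks next to the incoming one, in such a way that each inherits only half of its tilt.

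We use the spinor representation in quaternionic form \cite{ks,kpp}. Spheres with many catenoidal ends were studied algebraically in \cite{kuy}. The view of necks as point sources is taken from doubling constructions \cite{kapouleas}, and the gluing is a version of opening nodes \cite{traizet}. No theorem from these papers is needed.

\vspace{2mm}

Identify $\mathbb{R}^3$ with ${\rm Im}\,\mathbb{H}$, and let $\mathbb{C}=\mathbb{R}+\mathbb{R}\qi$ act on the quaternions $\mathbb{H}$ from the left. For a holomorphic $s=\sum z^nc_n$ on an annulus, with $c_n\in\mathbb{H}$, the $\mathbb{R}^3$-valued form
\[
\omega=\bar s\,\qj\,dz\,s=\sum_{m,n}\bar c_m\,\qj\,z^{m+n}dz\,c_n
\]
is closed and has harmonic local primitives. Where $s\ne0$, these are conformal minimal immersions with metric $|s|^4|dz|^2$ and normal $s^{-1}\qi s$. In particular $\sqrt{|K|}\le2|ds/dz|/|s|^3$. The period is
\begin{equation}\label{period}
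\oint\omega=-4\pi\,{\rm Im}\,F,\qquad F=\sum_{n\ge0}\bar c_n\,\qk\,c_{-1-n}.
\end{equation}
For example, $s=1-2mz^{-1}\qk$ with $m$ real gives the catenoid
\begin{equation}\label{catenoid}
\qj\,(z+4m^2/\bar z)-4m\,\qi\log|z| .
\end{equation}

For $q\in\mathbb{S}^2$ choose a unit quaternion $\theta_q$ with $\bar\theta_q\qi\theta_q=q$, and set
\[
S_q(z)=(1+\qk z/2)^{-1}\theta_q,\qquad x_q(z)=S_q^{-1}\qi S_q=\bar\theta_q\,\frac{(1-|z|^2/4)\qi+\qj z}{1+|z|^2/4}\,\theta_q .
\]
Then $x_q$ is a stereographic chart centred at $q$, and $dx_q=\bar S_q\,\qj\,dz\,S_q$. If $\psi$ is an $\mathbb{H}$-valued function on part of the sphere, the form $\bar\psi\,dx\,\psi$ equals $\omega$ with $s=S_q\psi$. We call $\psi$ holomorphic if $s$ is. This does not depend on the chart, since passing to a chart $z'$ multiplies $s$ by $\sqrt{dz/dz'}$. The kernel
\[
E(x,y)=1+\frac{x\times y}{1-\langle x,y\rangle}\qquad\text{satisfies}\qquad S_q(z)E(x_q(z),q)=-2z^{-1}\qk\theta_q ,
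\]
so $E(\cdot,q)$ is holomorphic away from $q$.

Integrals over $\mathbb{S}^2$ refer to the invariant probability measure. Let $\mathcal E\varphi(x)=\int E(x,y)\varphi(y)\,dy$, and let $\Gamma=x\times\nabla$ act by left quaternion multiplication. The commutation relations of the rotation fields give $\Gamma^2+\Gamma=-\triangle$. Also $E=1-\Gamma_x\log(1-\langle x,y\rangle)$, and this logarithm is the Green kernel of $\triangle$. Therefore
\begin{equation}\label{inverse}
\mathcal E=(1+\Gamma)^{-1},\qquad \int\mathcal E\varphi=\int\varphi .
\end{equation}

\vspace{2mm}

We now define the building blocks. They depend on a large constant $A$, fixed below, and on a number $\ell$ with $1/\ell\in\mathbb{N}$, which is small in terms of $A$. The symbols $c$, $C$ and $O(\cdot)$ involve only absolute constants, while $C_A$ and $O_A(\cdot)$ may depend on $A$. The symbol $o(1)$ refers to $\ell\to0$ with $A$ fixed.

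Divide each face of a cube into $\ell^{-2}$ equal squares and project radially to $\mathbb{S}^2$. This gives cells $D_q$, indexed by the set $P_0$ of projected centres. After a rotation, $e:=\qi$ belongs to $P_0$. There is an absolute $\gamma\in(0,1)$ such that $D_q$ lies between the discs of radii $\gamma\ell$ and $\ell/\gamma$ about $q$, and has measure in $[2\gamma\ell^2,\ell^2/(2\gamma)]$. Put $I_\ell=[\gamma\ell^2,\ell^2/\gamma]$.

A \emph{block} is specified by $\ell$ and by parameters
\begin{equation}\label{param}
\epsilon=\pm1,\qquad\mu_1\in I_\ell,\qquad|\mu_0/\mu_1-1|\le1/10,\qquad12\gamma^{-2}\ell\le\vartheta\le A^2\ell .
\end{equation}
Its shape will be close to the radial graph of $1+u$, where
\[
u(x)=\epsilon A\ell\Big(\sqrt{A^4\ell^2+|x-e|^2}-A^2\ell\Big).
\]
Put $f=-\triangle u/2$ and $\psi_*=1+(u+\Gamma u)/2$. Since $|\nabla^2u|\le CA\ell/(A^2\ell+|x-e|)$, we have
\begin{equation}\label{fbounds}
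|f|\le1/2,\qquad\|f\|_{L^4}\le C\ell^{1/2},\qquad|\psi_*-1|\le CA\ell,\qquad|\nabla\psi_*|\le C .
\end{equation}
From \eqref{inverse} and a direct expansion,
\begin{equation}\label{star}
\psi_*=\mathcal E(\psi_*+f),\qquad\bar\psi_*\,dx\,\psi_*=d\big((1+u)x\big)+O_A(\ell^2).
\end{equation}

Take $\theta_e=1$ and add to $P_0$ the two points
\[
q_\pm=x_e\big(4\mu_1(1\pm\qi)/\vartheta\big),
\]
which lie within $\gamma\ell/2$ of $e$. Call the resulting set $P$. The point $e$ is the \emph{entry}, and all other points of $P$ are \emph{exits}. Their weights are
\[
m_e=-\mu_0,\qquad m_{q_\pm}=\mu_1,\qquad m_q=\int_{D_q}(1+f)\quad(q\in P_0\setminus\{e\}).
\]
Every exit has weight in $I_\ell$. With $\varrho=\ell/A^3$, the discs $|z|\le2\varrho$ about the points of $P$ are disjoint.

We also need one \emph{root block}. It has $u=0$, $P=P_0$ and $m_q=\int_{D_q}1$ for all $q$, and all its points are exits. Apart from the assertions about the entry, Lemma \ref{linear} and Proposition \ref{block} below hold for it with the same proofs, taking $\vartheta=0$ and $\mu_0=-m_e$.

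For $y\in\mathbb{H}^P$, with the maximum norm, define $(\mathcal Ky)_p=\sum_{q\ne p}E(p,q)m_qy_q$. Let
\[
\beta^*_p=\psi_*(p)+g_p,\qquad g_e=\frac\vartheta2\,\qk,\qquad g_{q_\pm}=\frac{\vartheta}{4\mu_1}\big(\mu_0\pm\qi(\mu_1-\mu_0)\big)\qk ,
\]
with $g_p=0$ at all other points.

\begin{lemma}\label{linear}
{\rm (i)} If $x$ lies in a cell $D$, then
\[
\sum_{q\in P\setminus D}E(x,q)m_q\beta^*_q=\psi_*(x)+O(\ell),\qquad\sum_{q\in P\setminus D}|E(x,q)m_q|\le C .
\]
Moreover $\|\mathcal K\|\le C$ and $\mathcal K\beta^*=\beta^*+O(\ell)$.

{\rm (ii)} The map $(y,k)\mapsto(y-\mathcal Ky-k,\ \sum m_qy_q)$ on $\mathbb{H}^P\times\mathbb{H}$ has an inverse of norm at most $C$.
\end{lemma}
Proof: We use $|\nabla_y^iE|\le C|x-y|^{-1-i}$ for $i\le2$. The case $i=0$ gives the bound on the second sum and on $\|\mathcal K\|$.

Compare the first sum with $\psi_*=\mathcal E\big(1+f+(\psi_*-1)\big)$. The cell $D_e$ and the cells within distance $C\ell$ of $x$ contribute $O(\ell)$ to both. On the other cells we treat the three terms separately. For the term $1$, the midpoint rule gives an error $C\sum\ell^4|x-q|^{-3}\le C\ell$. For the term $f$, the error is at most
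\[
C\ell\int\frac{|f(y)|\,dy}{(\ell+|x-y|)^2}\le C\ell\,\|f\|_{L^4}\,\ell^{-1/2}\le C\ell .
\]
For the term $\psi_*-1$, it is at most $C\ell+CA\ell\,(\ell\log(1/\ell)+\ell^{1/2})$, by \eqref{fbounds} and the bound $\int|E||f|\le C\ell^{1/2}$. This proves the first formula.

It remains to include the interactions among $e,q_+,q_-$. For two of these points, with coordinates $z,z'$ in the chart $x_e$, we have $E=-2(z-z')^{-1}\qk+O(1)$. Substituting the coordinates shows that, at each of the three points $p$, the other two contribute $g_p+O_A(\ell^2)$ to $\mathcal K\beta^*$. This proves (i).

For (ii), consider $(\varphi,k)\mapsto(\varphi-\mathcal E\varphi-k,\int\varphi)$ on $L^\infty(\mathbb{S}^2,\mathbb{H})\times\mathbb{H}$. It is a compact perturbation of the identity. On its kernel, \eqref{inverse} gives $k=0$ and $\Gamma\varphi=0$, so $\varphi$ is harmonic with mean zero and vanishes. Hence this operator is invertible.

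Given $y$, let $\varphi=y_q$ on $D_q$ for $q\in P_0$. The kernel bounds and \eqref{fbounds} give
\[
(\mathcal Ky)_p=\mathcal E\varphi(x)+o(1)\|y\|,\qquad\sum m_qy_q=\int\varphi+o(1)\|y\|,
\]
whenever $x$ and $p$ lie in the same cell. So $\|\varphi\|_\infty+|k|$ is at most $C$ times the norm of the image of $(y,k)$, plus $o(1)\|y\|$. The first identity then bounds $y_{q_\pm}$ in the same way. This proves Lemma \ref{linear}.

\vspace{2mm}

Neighbouring blocks will act on a given block through poles of higher order. Call a family $\zeta=(\zeta_{q,n})_{q\in P,\,n\ge1}$ of quaternions \emph{admissible} if $|\zeta_{q,n}|\le\ell^{3+5n/2}$, and give the set of such families the product topology. Let $\Sigma$ be the sphere with the discs $|z|<\gamma\ell^2/4$ about the points of $P$ removed. For $\beta\in\mathbb{H}^P$, consider the holomorphic function on $\Sigma$
\begin{equation}\label{psi}
\psi=\sum_{q\in P}\Big(E(\cdot,q)m_q\beta_q+S_q^{-1}\sum_{n\ge1}z^{-1-n}\zeta_{q,n}\Big),
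\end{equation}
where the $q$-th term is written in the chart $x_q$. Let $b_q$ be the value at $q$ of the sum of the other terms. The Laurent coefficients of $S_q\psi$ at $q$ satisfy
\[
c_0=\theta_qb_q,\qquad c_{-1}=-2m_q\qk\theta_q\beta_q,\qquad c_{-1-n}=\zeta_{q,n}.
\]
Let $F_q$ be the corresponding quantity in \eqref{period}, and call $\nu_q=b_q^{-1}qb_q$ the \emph{axis} at $q$.

\begin{proposition}\label{block}
There is $\beta$, depending continuously on the admissible family $\zeta$, for which all $F_q$ are real. Let $X$ be the primitive of $\bar\psi\,dx\,\psi$ on $\Sigma$ and let $p_q$ be its mean over the circle $|z|=\ell^2$ about $q$. Normalize $X$ by $p_e=e$. Then the following hold.

{\rm (a)} We have $b_q,\beta_q=1+o(1)$, $F_q=2m_q(1+o(1))$ and $F_e=-2\mu_0(1+O(\ell))$. At every $q$, $|c_n|\le C_A\ell\varrho^{-n}$ for $n\ge1$.

{\rm (b)} We have $|\nu_e-e|=\vartheta+O(\ell)$, while $|\nu_q-q|\le0.6\,\vartheta+CA\ell$ at every exit.

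{\rm (c)} On $\Sigma$ we have $c\le|\psi|\le C$ and $X=x+o(1)$. At every exit,
\[
p_q=\big(1+u(q)+4(m_q+\mu_0)\log(1/\ell)\big)\,q+O(\ell|q-e|)+O_A(\ell^2).
\]

{\rm (d)} The quantities $X$, $b_q$, $\beta_q$ and $F_q/m_q$ differ by $O_A(\ell^{5/2})$ from their values at $\zeta=0$.
\end{proposition}
Proof: We solve for $\beta$ and an auxiliary $\lambda\in\mathbb{H}$ the system
\begin{equation}\label{system}
F_q=2m_q|b_q|^2\lambda\quad(q\in P),\qquad\sum m_q(\beta_q-\beta_q^*)=0 .
\end{equation}
The higher poles at $q$ contribute $O(\ell^{11/2}|x-q|^{-2})$ to $\psi$. Summing over $q$ gives $b=\mathcal K\beta+O(\ell^3)$, with an error independent of $\beta$. Write
\[
F_q=2m_q\bar b_q\beta_q+\Pi_q,\qquad\Pi_q=\sum_{n\ge1}\bar c_n\qk\zeta_{q,n}.
\]
For $\|\beta\|\le2$ and $n\ge1$, Cauchy's estimate bounds $c_n$ and its Lipschitz constant in $\beta$ by $C\varrho^{-n}$. So $\Pi_q$ and its Lipschitz constant are $O_A(\ell^{9/2})$.

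Near $(\beta^*,1)$, the first equations of \eqref{system} therefore read $\beta=(\mathcal K\beta)\lambda+H$. Here $H$ and its Lipschitz constant are $O_A(\ell^{5/2})$, and $H=0$ when $\zeta=0$. With $\beta=\beta^*+y$ and $\lambda=1+k$, this becomes
\[
y-\mathcal Ky-k=(\mathcal K\beta^*-\beta^*)+(\mathcal K\beta^*-1)k+(\mathcal Ky)k+H .
\]
The right side is $O(\ell)$ at the origin, and has Lipschitz constant $o(1)$ on balls of radius $C\ell$. Lemma \ref{linear} and the contraction principle give a solution with
\[
\beta=\beta^*+O(\ell),\qquad b=\beta^*+O(\ell),\qquad\lambda=1+O(\ell).
\]
It is continuous in $\zeta$, and within $O_A(\ell^{5/2})$ of the solution for $\zeta=0$. By Stokes' theorem the periods sum to zero, so $(\sum m_q|b_q|^2)\,{\rm Im}\,\lambda=0$. The sum is $1+o(1)$. Hence $\lambda$ and all $F_q$ are real.

Since $b_e=1+\vartheta\qk/2+O(\ell)$, we get $|b_e|=1+O(\ell)$ and $\nu_e=\qi-\vartheta\qj+O(\ell)$. At an exit, $|b_q-1|\le0.28\,\vartheta+CA\ell$. This gives (b), and all of (a) except the bound on $c_n$.

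Let $\delta(x)={\rm dist}(x,P)$, so that $\delta\le C\ell$. From \eqref{psi} and Lemma \ref{linear}(i) we obtain, on $\Sigma$,
\begin{equation}\label{est}
\psi=\psi_*+O(\ell^2/\delta),\qquad S_q\psi=(1-2m_qz^{-1}\qk)\theta_q+O_A(\ell)\quad\text{for }|z|\le\varrho .
\end{equation}
These imply $c\le|\psi|\le C$. Cauchy's estimate on $|z|=\varrho$ gives the bound on $c_n$.

Put $Y=X-(1+u)x$. By \eqref{star} and \eqref{est}, $|dY|\le C\ell^2/\delta$. Join $x_e(\varrho)$ to $x_q(\varrho)$ by a path of length at most $C|q-e|+C\ell$. We choose it to follow the edges of the cells, where $\delta\ge c\ell$, except for two arcs of length at most $C\ell$ on which $\delta\ge\varrho/2$. Then
\[
Y(x_q(\varrho))-Y(x_e(\varrho))=O(\ell|q-e|)+O_A(\ell^2).
\]
Integrating the second estimate of \eqref{est} and using \eqref{catenoid}, we get for every $q\in P$
\[
Y(x_q(\varrho))=p_q-\big(1+u(q)+4m_q\log(1/\ell)\big)q+O_A(\ell^2).
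\]
The formula for $p_q$ follows from these two. Integrating $dY$ along such paths, continued radially inside the discs, also gives $X=x+o(1)$. This proves (c).

Finally, replacing $\zeta$ by $0$ changes $\psi$ by $O_A(\ell^{5/2}+\ell^{11/2}\delta^{-2})$. Integration along the same paths gives (d). This proves Proposition \ref{block}.

\vspace{2mm}

Next we attach the entry of a block, whose data carry primes, to an exit $q$ of another block. Let $c_n$ and $c_n'$ be the Laurent coefficients at these two points. Define $t>0$ and $Q\in\mathbb{H}$ by
\begin{equation}\label{Q}
|Q|^2=-F_q/F_e',\qquad c_{-1}'Q=\sqrt t\,c_0 .
\end{equation}
Let $T$ be the similarity $y\mapsto-\bar QyQ+{\rm const}$ that sends $X'(x_e(\sqrt t))$ to $X(x_q(\sqrt t))$. We shall always have $\mu_0'=m_q(1+o(1))$, and consequently
\begin{equation}\label{sizes}
|Q|=1+o(1),\qquad\sqrt t=2m_q(1+o(1)),\qquad T(e)=p_q+O(\ell^2).
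\end{equation}
A superscript $0$ indicates values at $\zeta=\zeta'=0$. The next lemma keeps the spheres concentric.

\begin{lemma}\label{design}
There is an absolute constant $C_0$ with the following property. Let $q$ be an exit of a block, and let $o\in\mathbb{R}^3$ satisfy $|o|\le A\ell$. Let $\epsilon'=\pm1$ and $|\ell'/\ell-1|\le1/100$. Then one can choose $\theta_q$, and $\mu_0',\mu_1',\vartheta'$ satisfying \eqref{param}, so that $o'=(T^0)^{-1}(o)$ has $|o'|\le C_0\ell'$.
\end{lemma}
Proof: Throughout, $\zeta=\zeta'=0$. Then $X$, $p_q$, $\nu_q$ and $F_q$ do not depend on $\theta_q$. Write $p_q-o=a\,n$, with $a>0$ and $|n|=1$. Proposition \ref{block} gives $a=1+o(1)$ and, as $A$ is large,
\[
|\nu_q-n|\le0.6A^2\ell+CA\ell\le A^2\ell' .
\]
Set $\vartheta'=\max\{|\nu_q-n|,\,12\gamma^{-2}\ell'\}$ and $\mu_0'=F_q/(2a)$. Let $\mu_1'$ be the point of $I_{\ell'}$ nearest to $\mu_0'$. Then \eqref{param} holds, and
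\[
|Q|^2=a+O(\ell),\qquad|\nu_e'-e|=|\nu_q-n|+O(\ell).
\]

By \eqref{system}, $c_{-1}'$ is a real multiple of $\qk c_0'$, so $Q$ is a real multiple of $(c_0')^{-1}\qk c_0$. Hence the orthogonal map $Uy=-Q^{-1}yQ$ sends $\nu_e'=(c_0')^{-1}\qi c_0'$ to $\nu_q=c_0^{-1}\qi c_0$. Multiplying $\theta_q$ on the left by a unit complex number composes $U$ with an arbitrary rotation about $\nu_q$. We can therefore arrange that $Ue=n+O(\ell)$. By \eqref{sizes},
\[
T(0)=T(e)-|Q|^2Ue=p_q-a\,n+O(\ell)=o+O(\ell).
\]
This proves Lemma \ref{design}.

\vspace{2mm}

Start from a root block with $o=0$. Attach a child to each exit by Lemma \ref{design}, and repeat; this is possible if $A\ge C_0$. We obtain a tree of blocks $v$ with marked points $o_v$, and each generation is finite.

Let $\Phi_v$ be the composition of the maps $T$ from $v$ back to the root, and let $R_v$ be its scale factor. Then $\Phi_v^0(o_v)=0$. If $v'$ is attached at the exit $q$ of $v$, put
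\[
L_{v'}=|\Phi_v^0(p_q^0)|=R_v^0\,|p_q^0-o_v|,
\]
and put $L=1$ at the root. The number $L_{v'}$ is known before $v'$ is built, so $\ell_{v'}$ and $\epsilon_{v'}$ may be chosen in terms of it.

By \eqref{sizes}, $L_v=R_v^0(|e-o_v|+O(\ell^2))$, where $\ell=\ell_v$. Since $|o_v|\le C_0\ell$, Proposition \ref{block}(c) gives
\[
L_{v'}/L_v=1+u(q)+4(m_q+\mu_0)\log(1/\ell)+O(\ell|q-e|)+O_A(\ell^2).
\]
Also $\epsilon u(q)\ge A\ell|q-e|-A^3\ell^2$. We now fix $A$ so large that it also exceeds the absolute constant in $O(\ell|q-e|)$. Then $L_{v'}/L_v=1+O_A(\ell_v)$ always, and away from the root
\begin{equation}\label{drift}
\frac{L_{v'}}{L_v}\ge1+\ell_v^2\quad\text{if }\epsilon_v=1,\qquad
\frac{L_{v'}}{L_v}\le1+C\ell_v^2\log(1/\ell_v)\quad\text{if }\epsilon_v=-1 .
\end{equation}
From now on constants may depend on $A$.

\begin{proposition}\label{glue}
If all $\ell_v$ are small enough, the tree determines a minimal immersion $\xi\colon M\to\mathbb{R}^3$ of a connected surface $M=\bigcup M_v$ of genus zero. Each $M_v$ is the sphere with discs of radii comparable to $\ell_v^2$ removed about the points of $P$. Its metric is uniformly comparable to $R_v^2$ times the round metric. There are points $y_v$, equal to $0$ at the root, such that on $M_v$
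\[
|\xi-y_v|=R_v(1+o(1)),\qquad|K|\le CR_v^{-2}\ell_v^{-4}.
\]
Moreover $R_v^0=L_v(1+o(1))$ and, for each child $v'$ of $v$,
\begin{equation}\label{errors}
\frac{R_{v'}}{R_{v'}^0}=\frac{R_v}{R_v^0}\big(1+O(\ell_v^{5/2})\big),\qquad|y_{v'}-y_v|\le CR_v\ell_v^{5/2}.
\end{equation}
\end{proposition}
Proof: Keep all parameters and charts fixed, and give every block an admissible family. At each edge of the tree, define new values by
\begin{equation}\label{update}
\zeta_{q,n}=t^{n+1/2}c_n'Q,\qquad\zeta_{e,n}'=t^{n+1/2}c_nQ^{-1}\qquad(n\ge1).
\end{equation}
By Proposition \ref{block}(a) and \eqref{sizes}, they have modulus at most $C\ell^3(C\ell^3)^n$, so they are admissible. Each new value depends continuously on the families of two blocks. We thus have a continuous self-map of a product of closed balls, and the Schauder--Tychonoff theorem gives a fixed point.

At the fixed point, \eqref{Q} and \eqref{update} say that
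\begin{equation}\label{match}
c_n'Q=t^{-n-1/2}c_{-1-n}
\end{equation}
for all integers $n\ne0$. As $F_q$ and $F_e'$ are real, \eqref{Q} also gives $\bar QF_e'Q=-\bar F_q$, that is,
\[
\sum_{n\ge0}\overline{c_n'Q}\;\qk\;c_{-1-n}'Q=\sum_{n\ge0}\bar c_{-1-n}\,\qk\,c_n .
\]
The terms with $n\ge1$ agree. The remaining term gives \eqref{match} for $n=0$.

Write $s=S_q\psi$ in the coordinate $z$, and $s'=S_e\psi'$ in the coordinate $z'$. Then \eqref{match} reads $s'(z')Q=\sqrt t\,(z')^{-1}s(t/z')$. Under the identification $zz'=t$ this means $dX=-\bar Q\,dX'\,Q$. Hence $X=T\circ X'$ near the circle $|z|=\sqrt t$.

Remove the discs of radius $\sqrt t$ and glue by $zz'=t$. The maps $\Phi_v\circ X_v$ fit together to a minimal immersion $\xi$. Put $y_v=\Phi_v(o_v)$. The estimates on $M_v$ follow from Proposition \ref{block}(c) and Cauchy's estimate $|ds/dz|\le C\ell^{-2}$. By Proposition \ref{block}(d), $T-T^0=O(\ell^{5/2})$ on bounded sets, which gives \eqref{errors}. This proves Proposition \ref{glue}.

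\vspace{2mm}

To prove Theorem \ref{thm4}, give all blocks of generation $j$ the parameter $\ell_j$ defined by
\[
1/\ell_j=\big\lceil(j+j_0)^{1/2}\log^{9/8}(j+j_0)\big\rceil ,
\]
with $j_0$ large. Then $\sum\ell_j^2\log(1/\ell_j)$ is as small as we wish. Take $\epsilon_v=1$ if $L_v\le1$, and $\epsilon_v=-1$ otherwise. By \eqref{drift}, $1/2\le L_v\le2$ for all $v$. By \eqref{errors}, the $R_v$ are comparable to $1$ and the $y_v$ are bounded. So $\xi$ is bounded.

A path from the root to generation $j$ crosses the annulus $\varrho/2<|z|<\varrho$ about an entry in each intermediate generation. Hence, on generation $j$ with $j$ large,
\[
\rho\ge c\sum_{0<i<j}\ell_i\ge c\,j^{1/2}\log^{-9/8}j .
\]
Each generation is compact, so $M$ is complete. On generation $j$ we also have
\[
|K|\le C\ell_j^{-4}\le Cj^2\log^{9/2}j\le C\rho^4\log^9\rho .
\]
This establishes Theorem \ref{thm4}.

\vspace{2mm}

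To prove Theorem \ref{thm2}, take $\epsilon_v=1$ for all $v$ and
\[
1/\ell_v=\big\lceil n_0L_v\log^{\alpha/4}(3+L_v)\big\rceil ,
\]
with $n_0$ large. Along a branch $v_0,v_1,\dots$, inequality \eqref{drift} gives $\ell_i^2L_i\le L_{i+1}-L_i$ for $i\ge1$. So $L_v\ge1/2$, and $L_v\to\infty$ uniformly with the generation. Since $\ell_i\le(n_0L_i)^{-1}$, we also get
\[
\sum_i\ell_i^{5/2}\le Cn_0^{-1/2},\qquad\sum_{i<j}L_i\ell_i^{5/2}\le Cn_0^{-1/2}L_j .
\]
By \eqref{errors}, $R_v/L_v$ is close to $1$ and $|y_v|\le L_v/10$. Thus $r$ is comparable to $L_v$ on $M_v$. It follows that $\xi$ is proper, and that $|K|\le Cn_0^4\,r^2\log^\alpha(3+r)$.

It remains to estimate the spectrum. For $\varphi\in C_0^\infty(M)$ put
\[
N_v=\int_{M_v}\varphi^2,\qquad J_v=\int_{M_v}|\grad\varphi|^2 .
\]
Extend $\varphi|_{M_v}$ over each removed disc, by reflecting and then interpolating to its mean on the adjacent annulus. The extension to $\mathbb{S}^2$ has energy at most $CJ_v$ and squared $L^2$-norm at most $CR_v^{-2}N_v$.

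Recall that the mean of a function on a disc of radius $a$ and its mean on a concentric circle of radius $a'\le a$ differ by at most $C(1+\log(a/a'))^{1/2}$ times the $L^2$-norm of its gradient on the disc. Let $\varphi_{v'}$ be the mean of $\varphi$ on the circle joining $v$ to its child $v'$. The discs of radius $C\ell_v$ about the exits of $v$ cover $\mathbb{S}^2$ with bounded overlap, so Poincar\'e's inequality yields
\[
R_v^{-2}N_v\le C\ell_v^2\Big(\log(1/\ell_v)\,J_v+\sum_{v'}\varphi_{v'}^2\Big).
\]
Comparing $\varphi_{v'}$ with the mean over the whole sphere of $v'$ gives
\[
\varphi_{v'}^2\le C\log(1/\ell_v)\,J_{v'}+CR_v^{-2}N_{v'} .
\]
With $a_v=R_v^2\ell_v^2\log(1/\ell_v)$, we conclude that
\[
N_v\le Ca_v\Big(J_v+\sum_{v'}J_{v'}\Big)+C\ell_v^2\sum_{v'}N_{v'} .
\]

Suppose that $\varphi$ is supported in the generations $\ge j$, and sum over the blocks of these generations. Each block has at most one parent and $C\ell_v^2\le1/2$, so the last term is absorbed:
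\[
\int_M\varphi^2\le C\Big(\sup_{{\rm gen}(v)\ge j}a_v\Big)\int_M|\grad\varphi|^2 .
\]
Now $a_v\le C\log^{1-\alpha/2}(3+L_v)$. Taking $j=0$ gives $\inf\sigma(M)>0$. If $\alpha>2$, the supremum tends to $0$ as $j\to\infty$, and the decomposition principle gives $\sigma_{ess}(M)=\emptyset$. This establishes Theorem \ref{thm2}.

\vspace{2mm}

We finish with the corollaries. If $|K|\le C(1+r)^\alpha$ with $\alpha<2$, the right side in Theorem \ref{thm1} vanishes. The surfaces of Theorem \ref{thm2} satisfy this bound for every exponent greater than $2$. This proves Corollary \ref{cor1}.

The integral in Theorem \ref{thm3} diverges for $\Lambda(t)=C(1+t)^4$, which excludes $\alpha\le4$. Theorem \ref{thm4} gives an example for all $\alpha>4$. Its universal cover is a complete bounded minimal disc. The covering map does not increase distances, so the same curvature bound holds on the cover. This proves Corollary \ref{cor2}.

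\end{document}
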